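\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\li}{\mathrm{li}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the first sign change of $\theta_K(x)-x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\theta_K(x)=\sum_{\mathrm{N}\mathfrak p\le x}\log \mathrm{N}\mathfrak p$, where $K$ is a number field of discriminant $d_K$, and assume the generalised Riemann hypothesis. We show that $\theta_K(x)>x$ for some $x\le(3|d_K|)^{C}$, where $C$ depends only on the number of zeros of $\zeta_K(s)$ within $1/\log (3|d_K|)$ of $\frac12$. Similar bounds hold for $\pi_K(x)>\li(x)$, and for the first reversal of Chebyshev's bias for a real character. We also show that $\pi(x;q,1)>\pi(x;q,a)$ for some $x\le\exp\exp(q^{o(1)})$, unless an $L$-function modulo $q$ has a zero extremely close to $\frac12$. No linear independence of zeros is assumed.
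\end{abstract}

\section{Introduction}
Let $K$ be a number field, let $\pi_K(x)$ count its prime ideals of norm at most $x$, and let $\theta_K(x)=\sum_{\mathrm{N}\mathfrak p\le x}\log \mathrm{N}\mathfrak p$. By the prime ideal theorem,
\[
\pi_K(x)\sim\li(x)=\int_2^x\frac{dt}{\log t},\qquad \theta_K(x)\sim x .
\]
For a Dirichlet character $\chi$ write $\pi(x,\chi)=\sum_{p\le x}\chi(p)$. The squares of primes push $\pi_K(x)-\li(x)$ and $\theta_K(x)-x$ towards negative values, and they do the same to $\pi(x,\chi)$ when $\chi$ is real and non-principal. We ask how long one must wait for a positive value.

Littlewood \cite{Littlewood} proved that the wait is finite for $K=\mathbb Q$ and for the character modulo $4$, and Skewes \cite{Skewes} bounded it for $\pi(x)-\li(x)$. Platt and Trudgian \cite{PT} placed the first sign change of $\theta(x)-x$ between $1.39\cdot10^{17}$ and $\exp(727.951332668)$, and B\"uthe \cite{Buthe} raised the lower bound to $10^{19}$. Numerical results of this kind concern one $L$-function at a time. Bounds in terms of the field or the modulus are asked for in \cite[Problems 7--9]{HKMN}.

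The known bounds of this second kind are very large. Knapowski and Tur\'an \cite{KT} treated $\pi(x;q,1)-\pi(x;q,a)$ when no $L$-function modulo $q$ has a non-trivial zero within $\eta$ of the real axis. Their bound is an iterated exponential in $q$ and $1/\eta$. On the generalised Riemann hypothesis (GRH) alone, Schlage-Puchta \cite{SP} showed that the class $1$ leads all the others at some $x$ with
\begin{equation}\label{sp}
\log\log x<\max(q,e^{1260})^{170}+e^{18r(q)},
\end{equation}
where $r(q)$ is the number of square roots of $1$ modulo $q$. Bailleul, Hayani and Untrau \cite{BHU} obtained $\log\log x\le\varphi(q)^{O(1)}$ for any two classes, assuming an effective linear independence hypothesis as well as GRH.

One reason for these sizes is that Dirichlet's approximation theorem, applied to $m$ zeros, gives a bound for $\log x$ that is exponential in $m$. An $L$-function of conductor $Q$ has about $\log Q$ zeros of bounded height, so Littlewood's method cannot be expected to do better than $x\le\exp(Q^{c})$. We obtain a power of $Q$, unless zeros cluster at the central point.

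Let $F(s)$ be either $\zeta_K(s)$, or $L(s,\chi)$ with $\chi$ real and primitive modulo $q>1$. In the first case put $(Q,\delta,\pi_F(x))=(|d_K|,1,\pi_K(x))$, and in the second put $(Q,\delta,\pi_F(x))=(q,0,\pi(x,\chi))$. Our main result is

\begin{thm}\label{main}
For all $A,k\ge0$ there is a $C=C(A,k)$ with the following property. Suppose that $F$ satisfies GRH, that $V\ge\log 3Q$, and that at most $k$ zeros $\frac12+i\gamma$ of $F$ have $|\gamma|<1/V$. Then
\[
\pi_F(x)>\delta\,\li(x)+A\frac{\sqrt x}{\log x}\qquad\text{for some }\ 2\le x\le e^{CV}.
\]
\end{thm}

The constant does not depend on the degree of $K$. If $\theta_K(x)\le x$ on $[2,X]$, then partial summation gives $\pi_K(x)\le\li(x)+2/\log2$ there. Taking $V=\log 3Q$ therefore proves

\begin{cor}\label{poly}
For each $k$ there is a $C_k$ such that, on GRH, the following hold.
\begin{enumerate}
\item[(i)] If $\zeta_K(s)$ has at most $k$ zeros within $1/\log (3|d_K|)$ of $\frac12$, then each of $\theta_K(x)>x$ and $\pi_K(x)>\li(x)$ has a solution with $2\le x\le(3|d_K|)^{C_k}$.
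\item[(ii)] If $\chi$ is real and primitive modulo $q>1$, and $L(s,\chi)$ has at most $k$ zeros within $1/\log 3q$ of $\frac12$, then $\pi(x,\chi)>0$ for some $x\le q^{C_k}$.
\end{enumerate}
\end{cor}

Heuristically a power of $q$ is the right shape in (ii), since a random walk stays negative for $m$ steps with probability about $m^{-1/2}$. The condition on the zeros can be exchanged for one on the central value.

\begin{cor}\label{central}
Assume GRH, and let $\varepsilon>0$. If $\chi$ is real and primitive modulo $q>1$ and $L(\frac12,\chi)\ne0$, then $\pi(x,\chi)>0$ for some $x$ with
\[
\log x\ll_\varepsilon(\log q)^{1+\varepsilon}\max\{1,L(\tfrac12,\chi)^{-1}\}^{\varepsilon}.
\]
\end{cor}

We next consider races between residue classes. A different argument, given in \S\ref{races}, proves

\begin{thm}\label{race}
Assume GRH. Let $q\ge3$, $(a,q)=1$, $a\not\equiv1\pmod q$ and $0<\eta\le1$. Suppose that the $L$-functions modulo $q$ have, in total, $\nu$ zeros $\frac12+i\gamma$ with $|\gamma|<\eta$. Then $\pi(x;q,1)>\pi(x;q,a)$ for some $x$ with
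\[
\log\log x\ll(r(q)+\nu)^2(\log q)^{13}+\log(1/\eta).
\]
The implied constant is absolute and effective.
\end{thm}

One expects that $\nu=0$ for $\eta=\exp(-(\log q)^{13})$ and all large $q$. In that case $\log\log x\ll(\log q)^{13}$ for prime $q$, and $\log\log x\le q^{o(1)}$ for all $q$. This should be compared with (\ref{sp}).

A formalised proof of GRH for Dirichlet $L$-functions has recently been released by Alp\"oge, with Claude; see Banks \cite[Thm 1.1]{Banks}. It supplies GRH in all of the statements above except for non-abelian $K$. We have kept the hypothesis visible so that nothing here depends on that work.

Our results have three limitations. The constant in Theorem \ref{main} comes from a compactness argument, and we give no value for it; in particular we add nothing for $K=\mathbb Q$. We do not treat races between two classes that both differ from $1$. Finally, we cannot remove the conditions at $\frac12$. A zero of order $k$ there adds $2k$ to the bias, and GRH is not known to bound $k$.

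Throughout, $\rho=\frac12+i\gamma$ runs over non-trivial zeros, counted with multiplicity. For a measure $\mu$ we write $\mu(g)=\int g\,d\mu$, and we put
\[
\Phi(x)=\int_{-1}^1(1-|t|)e^{ixt}\,dt=\Big(\frac{\sin (x/2)}{x/2}\Big)^2 .
\]

\section{Outline of argument}\label{outline}
Suppose that $F$ and $V$ are as in Theorem \ref{main}, and that
\begin{equation}\label{hyp}
\pi_F(x)\le\delta\,\li(x)+A\frac{\sqrt x}{\log x}\qquad(2\le x\le e^Y),
\end{equation}
where $Y$ is a large multiple of $V$. A function that is bounded on one side and has bounded mean is bounded in $L^1$. In this section we deduce that smoothed sums of $e^{i\gamma t}$ are bounded on average, although they have about $\log Q$ terms. In \S\ref{prog} we show that this forces the zeros to be, very nearly, a signed sum of boundedly many arithmetic progressions. Dense progressions are invisible to the small primes, and only boundedly many other points lie in any fixed interval. In \S\ref{fields} we apply Littlewood's argument to those points alone.

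Here and in \S\ref{fields} implied constants may depend on $A$, $k$ and on fixed test functions. Put $N=\log3Q$. The gamma factor of $F$ is $\Gamma_\R(s)^{n_0}\Gamma_\R(s+1)^{n_1}$, where $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, and $1\le n_0+n_1\ll N$ by Minkowski's bound. Write $-F'/F(s)=\sum\Lambda_F(m)m^{-s}$, and define
\[
G(t)=e^{-t/2}\Big\{\delta(e^t-1)-\sum_{m\le e^t}\Lambda_F(m)\Big\}\quad(t\ge0),\qquad G(t)=0\quad(t<0).
\]
We use the standard estimates (see \cite{LO} and \cite[Ch.~5]{IK}; the second needs GRH)
\begin{equation}\label{std}
\#\{\gamma:|\gamma-\tau|\le1\}\ll N\log(2+|\tau|),\qquad G(t)\ll N(1+|t|)^2 .
\end{equation}

Let $g(\tau)=\int h(t)e^{i\tau t}\,dt$ and $h_e(t)=h(t)+h(-t)$. After an integration by parts, Weil's explicit formula \cite[Thm 5.12]{IK} reads
\begin{equation}\label{weil}
\sum_\gamma g(\gamma)=\int_{-\infty}^\infty g(\tau)\Omega(\tau)\,d\tau+\int_0^\infty G(t)\{\tfrac12h_e(t)-h_e'(t)\}\,dt,
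\end{equation}
where
\[
\Omega(\tau)=\frac{\log Q}{2\pi}+n_0\omega_0(\tau)+n_1\omega_1(\tau)+\frac{\delta}{2\pi(\frac14+\tau^2)},\qquad
\omega_l(\tau)=\frac1\pi\Re\frac{\Gamma_\R'}{\Gamma_\R}(\tfrac12+l+i\tau).
\]
By (\ref{std}) and dominated convergence, (\ref{weil}) extends from $h\in C_c^\infty$ to every continuous, piecewise smooth $h$ with $h,h'\ll(1+|t|)^{-4}$ and $g\ll(1+|\tau|)^{-2}$.

To make use of (\ref{hyp}), put $\Pi_F(x)=\sum_{2\le m\le x}\Lambda_F(m)/\log m$ and
\[
P(t)=te^{-t/2}\{\delta\,\li(e^t)-\Pi_F(e^t)\}\quad(t\ge\log2),\qquad P(t)=0\quad(t<\log 2).
\]
For $x\le e^Y$ we have $\Pi_F(x)-\pi_F(x)\ll\sqrt x/\log x$. This is trivial for $L(s,\chi)$, and for $\zeta_K(s)$ it follows from (\ref{hyp}) at $x^{1/2},x^{1/3},\dots$. Since also $\Pi_F(x)\ge-x$, there is an $A_1=A_1(A)>0$ with
\begin{equation}\label{Pbound}
-A_1\le P(t)\ll te^{t/2}\qquad(0\le t\le Y).
\end{equation}
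Partial summation gives, for $t\ge0$,
\begin{equation}\label{GP}
G(t)=P(t)-\T P(t)+O(e^{-t/2}),\qquad \T P(t)=\int_0^te^{-(t-v)/2}P(v)\,\frac{dv}v .
\end{equation}

\begin{lem}\label{onesided}
If $\kappa$ is non-negative and non-increasing on $[0,Y]$, then
\[
\int_0^Y\kappa\,(|G|+|P|)\ll\Big|\int_0^Y\kappa\, G\Big|+\kappa(0)+\int_0^Y\kappa .
\]
\end{lem}
\begin{proof}
Interchange the order of integration, and use (\ref{Pbound}) for $v\le4$. This gives
\[
\int_0^Y\kappa\,|\T P|\le\int_0^Y\frac2v\,\kappa(v)|P(v)|\,dv\le\frac12\int_0^Y\kappa\,|P|+O(\kappa(0)).
\]
Now integrate $|P|\le P+2A_1$ against $\kappa$ and substitute (\ref{GP}). This bounds $\int\kappa|P|$, and (\ref{GP}) then bounds $\int\kappa|G|$.
\end{proof}

Let $V\le U\le Y$. Put $\kappa(t)=1-t/U+2/U$ for $0\le t\le U$ and $\kappa(t)=0$ for $t>U$, and let $I=U^{-1}\int_0^U\kappa|G|$. For $|\tau|\le1$ take $h(t)=\max(0,1-|t|/U)e^{-i\tau t}$ in (\ref{weil}). The term containing $\Omega$ is $O(N)$, so
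\[
\sum_\gamma\Phi(U(\gamma-\tau))\ll I+1,\qquad \frac1U\int_0^U\kappa\,G=\sum_\gamma\Phi(U\gamma)+O(1).
\]
By the first relation, each subinterval of $[-1,1]$ of length $1/U$ contains $O(I+1)$ ordinates. In the second, the ordinates with $|\gamma|<1/V$ contribute at most $k$, those with $1/V\le|\gamma|\le1$ contribute $O((I+1)V/U)$, and the rest contribute $O(N/U^2)$. Lemma \ref{onesided} now gives $I\ll1+IV/U$. Hence, for a suitable $C_0=C_0(A,k)\ge1$,
\begin{equation}\label{GL1}
\int_0^{U/2}|G|\ll U\qquad(C_0V\le U\le Y).
\end{equation}

Finally let $w\in C_c^\infty(\R)$ and $u\ge0$, and take $g(\tau)=w(\tau)e^{i\tau u}$ in (\ref{weil}). Then $h$ is a translate of a fixed Schwartz function, and
\[
\sum_\gamma w(\gamma)e^{i\gamma u}\ll\frac N{(1+u)^2}+\int_0^\infty\frac{|G(t)|}{(1+|t-u|)^{10}}\,dt .
\]
Integrate over $0\le u\le U$, using (\ref{GL1}) for $t\le2U$ and (\ref{std}) for $t>2U$. We have proved

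\begin{thm}\label{L1}
Let $F$ and $V$ be as in Theorem \ref{main}, and suppose that (\ref{hyp}) holds. For each $w\in C_c^\infty(\R)$ there is a $B=B(w,A,k)$ such that
\[
\frac1U\int_0^U\Big|\sum_\gamma w(\gamma)e^{i\gamma t}\Big|\,dt\le B\qquad(C_0V\le U\le Y/4).
\]
\end{thm}

\section{Approximating by progressions}\label{prog}
By a \emph{comb} we mean the counting measure of a set $a+d\Z$ with $d\ge0$. A single point is thus a comb. This section proves

\begin{thm}\label{combs}
For each $B\ge1$ there is an integer $R=R(B)\ge1$ with the following property. Let $L\ge1$, and let $\mu$ be a non-negative measure on $\R$ with finite support, whose masses in $[-RL,RL]$ are integers. Suppose that
\[
\frac1U\int_0^U\Big|\int e^{ixt}\,d\mu(x)\Big|\,dt\le B\qquad(1\le U\le R).
\]
Then there is a sum $\sigma$ of at most $R$ combs, each with a sign $\pm1$, such that
\[
|\mu(g)-\sigma(g)|\le R\,(1+\mu(\R))\,\|g'\|_\infty
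\]
for every $g\in C^1(\R)$ supported in $[-L,L]$.
\end{thm}

We rely on Cohen's idempotent theorem \cite{Cohen}, \cite[Ch.~3]{Rudin}, in the following form.

\begin{lem}[Cohen]\label{cohen}
Let $\G$ be a discrete abelian group. If $f:\G\to\Z$ is the Fourier transform of a finite measure on the dual of $\G$, then $f$ is a finite integer combination of indicator functions of cosets of subgroups of $\G$.
\end{lem}

The idea of using Cohen's theorem to recognise a measure on the line as a combination of combs is due to Meyer \cite{Meyer}; see also \cite{KL}. Green and Sanders \cite{GS} made Cohen's theorem quantitative. Those results require information on the whole group, and their conclusions are exact. Our information is confined to a finite range of both $x$ and $t$, so we must first construct a suitable group.

\subsection{Constructing a group}
Suppose that Theorem \ref{combs} is false, and let $(\mu_j,L_j)$ be a counterexample with $R=j$. Put $M_j=1+\mu_j(\R)$. Fix a non-principal ultrafilter on the positive integers. For the rest of \S\ref{prog}, limits in $j$ and the symbols $O$, $o$, $\gg$ are taken along the ultrafilter, and assertions about $j$ are meant to hold on a set belonging to it. An estimate valid for every choice of a sequence of parameters then holds uniformly, since we may choose the worst parameter for each $j$.

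Let $\G$ be the group of real sequences $x=(x_j)$ with $x_j=O(L_j)$, modulo those with $x_j=o(1)$. It is totally ordered, and the bounded sequences form a copy of $\R$ inside it.

Call a sequence $\sigma=(\sigma_j)$ of signed atomic measures with integer masses \emph{admissible} if $\sup_y|\sigma_j|([y,y+1])\le c$ for some fixed integer $c\ge1$, and $|\sigma_j|([-bL_j,bL_j])=O(M_j)$ for each fixed $b$. Let $x\in\G$. The atoms of $\sigma_j$ within distance $1$ of $x_j$ are bounded in number. When they are listed in order, their masses and their displacements from $x_j$ have limits. Let $\sigma^*(x)$ be the total mass of those whose displacement tends to $0$. We call $\sigma^*:\G\to\Z$ the \emph{shadow} of $\sigma$. Sums, differences and translates of shadows are shadows. The support of a shadow meets each coset of $\R$ in a locally finite set.

Given $0<\eta<1$, cut the support of $\sigma_j$ at every gap longer than $\eta/c$. The pieces, which we call \emph{$\eta$-clusters}, have at most $c$ points and diameter at most $\eta$. Atoms at distance $o(1)$ lie in the same cluster. Therefore:
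\begin{itemize}
\item[($*$)] The mass of a sequence of clusters at distance $O(L_j)$ from $0$ is the sum of $\sigma^*(x)$ over the elements $x\in\G$ represented by its atoms.
\end{itemize}

Write $\hat\mu_j(t)=\int e^{ixt}\,d\mu_j(x)$. Since $|\hat\mu_j|$ is even, for $1\le U\le j$ we have
\begin{equation}\label{fejer}
\int\Phi(U(y-x))\,d\mu_j(y)=\frac1U\int_{-U}^U\Big(1-\frac{|t|}U\Big)\hat\mu_j(t)e^{-ixt}\,dt\le2B .
\end{equation}
Taking $U=1$ shows that $\mu_j$ has mass at most $3B$ on every unit interval. Thus the restrictions of $\mu_j$ to $[-jL_j,jL_j]$ form an admissible sequence. Let $\mu^*$ be its shadow. If we put $x=x_j$ in (\ref{fejer}), take the limit in $j$, and then let $U\to\infty$, the left side tends to $\mu^*(x)$.

For any bounded sequence $(t_j)$, the map $x\mapsto\lim e^{-ix_jt_j}$ is a character of $\G$. Hence (\ref{fejer}) gives
\[
\Big|\sum_lc_l\,\mu^*(x^l)\Big|\le2B\sup_{\xi\in\widehat\G}\Big|\sum_lc_l\,\xi(x^l)\Big|
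\]
for all finite families $x^l\in\G$ and $c_l\in\mathbb C$. By the Hahn--Banach and Riesz theorems, $\mu^*$ is the Fourier transform of a finite measure on $\widehat\G$.

Call $f:\G\to\Z$ \emph{$H$-elementary} if it is invariant under the subgroup $H$ and supported on finitely many of its cosets. By Lemma \ref{cohen}, $\mu^*$ is a finite sum of elementary functions.

\subsection{Identifying the subgroups}
Suppose that $d_j\gg1$ and $L_j/d_j=O(M_j)$. The elements $(m_jd_j)$ of $\G$ with $m_j\in\Z$ form a subgroup $\Lambda(d)$, which we call a \emph{lattice}. For $a\in\G$ the combs on $a_j+d_j\Z$ are admissible, and their shadow is the indicator function of $a+\Lambda(d)$.

\begin{lem}\label{lattice}
If a non-zero shadow $\sigma^*$ is $H$-elementary and $H\ne0$, then $H$ contains a lattice with finite index.
\end{lem}
\begin{proof}
Let $S$ be the support of $\sigma^*$. The stabiliser of $S$ contains $H$ with finite index. Also, a subgroup of index $m$ in $\Lambda(d)$ contains $\Lambda(md)$, which has finite index in $\Lambda(d)$. So we may replace $H$ by the stabiliser, and prove that this is a lattice. If $s^1,\dots,s^n$ represent the cosets of $H$ in $S$, then $H=\bigcap_l(S-s^l)$.

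Since $S$ is locally finite on each coset of $\R$, the group $H\cap\R$ is discrete. Hence any finite union of cosets of $H$ meets $\R$ in a locally finite set. We may therefore choose $0<\eta<1$ so that
\begin{equation}\label{sep}
(S+S-S-S)\cap[-4\eta,4\eta]=\{0\}.
\end{equation}
In particular, neither $S-S$ nor $H$ has a non-zero element in $[-4\eta,4\eta]$.

Let $S_j$ be the set of centres of mass of those $\eta$-clusters of $\sigma_j$ whose mass is non-zero. Each centre lies within $O(1)$ of its cluster. By (\ref{sep}), the atoms of a sequence of clusters represent at most one element of $S$. By ($*$), they represent one exactly when the mass is non-zero. The remaining atoms then fall into groups of diameter $o(1)$ and mass $0$, so the centre of mass represents the same element. Thus $S=\{(x_j)\in\G:x_j\in S_j\}$, and different centres give different elements. Take $s^l_j\in S_j$ and put
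\[
H_j=\{y\in S_j-s_j^1:\ \operatorname{dist}(y+s_j^l,S_j)\le\eta\ \text{ for all }l\}.
\]
Then $H=\{(y_j)\in\G:y_j\in H_j\}$, again by (\ref{sep}).

List the non-negative elements of $H_j$ as $0=e_j(0)<e_j(1)<\cdots$. As $H\ne0$, the sequence $e_j(1)$ represents an element of $H$, and it is the least positive one. Suppose that $e_j(m_j)=O(L_j)$. Then $e_j(m_j)+e_j(1)$ represents the next element of $H$, so $e_j(m_j+1)$ exists and
\begin{equation}\label{step}
e_j(m_j+1)-e_j(m_j)=e_j(1)+o(1).
\end{equation}
In particular there is a least $p_j$ with $e_j(p_j)>L_j$, and $e_j(p_j)=O(L_j)$. By admissibility, $p_j=O(M_j)$.

For $m,m'\ge0$ with $m+m'\le p_j$ consider
\[
u_j(m,m')=e_j(m)+e_j(m')-e_j(m+m').
\]
This vanishes when $m'=0$, and by (\ref{step}) it changes by $o(1)$ when $m'$ increases by $1$. If it were not uniformly $o(1)$, then some choice of $m,m'$ would give a limit $u$ with $0<|u|\le\eta$. But $u\in H$, so this is impossible.

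Put $d_j=e_j(p_j)/p_j$ and $z_j(m)=e_j(m)-md_j$. We have shown that, uniformly,
\[
z_j(p_j-m)=-z_j(m)+o(1),\qquad z_j(2m)=2z_j(m)+o(1)\qquad(0\le m\le p_j/2).
\]
By the first relation, $\max|z_j|$ is attained to within $o(1)$ at some $m\le p_j/2$. The second then gives $\max|z_j|=o(1)$. Hence $d_j\gg1$, $L_j/d_j\le p_j=O(M_j)$, and $H$ agrees with $\Lambda(d)$ between $0$ and their common element $(e_j(p_j))$. The translates of this interval by integer multiples of that element cover $\G$. Therefore $H=\Lambda(d)$.
\end{proof}

\subsection{Removing the progressions}
We claim that a shadow $f$ which is a sum of $n$ elementary functions is the shadow of a finite signed sum of admissible sequences of combs. We use induction on $n$, the case $n=0$ being trivial.

Write $f=f_1+\dots+f_n$, where $f_l$ is $H_l$-elementary and $n$ is minimal. No two of the $H_l$ are commensurable, since otherwise we could merge two terms. They are partially ordered by setting $H\preceq H'$ when $[H:H\cap H']<\infty$. Number them so that $H_1$ is minimal. Then $[H_l:H_l\cap H_1]=\infty$ for $l\ge2$.

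The stabiliser of a non-zero $H_1$-elementary function contains $H_1$ with finite index, and so contains none of $H_2,\dots,H_n$. Write $\Delta_yf(x)=f(x+y)-f(x)$. We can therefore choose $y^l\in H_l$, one after another, so that
\[
\Delta_{y^n}\cdots\Delta_{y^2}f=\Delta_{y^n}\cdots\Delta_{y^2}f_1\ne0 .
\]
The left side is a shadow and the right side is $H_1$-elementary. By Lemma \ref{lattice}, either $H_1=0$ or $H_1$ contains a lattice with finite index. In both cases $f_1$ is the shadow of a finite signed sum of admissible sequences of combs. Applying the induction hypothesis to $f-f_1$ proves the claim.

We conclude that there are signed sums $\sigma_j$ of a fixed number of combs for which $\mu_j|_{[-jL_j,jL_j]}-\sigma_j$ is admissible and has shadow $0$. By ($*$), every $\frac12$-cluster of this measure that meets $[-L_j,L_j]$ has mass $0$. Summing over the clusters gives $|\mu_j(g)-\sigma_j(g)|\le O(M_j)\|g'\|_\infty$, uniformly for $g$ supported in $[-L_j,L_j]$. For large $j$ this contradicts the choice of $\mu_j$, and Theorem \ref{combs} follows.

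\section{Locating a crossover}
Fix an even Schwartz function $J\ge0$ with $\int J=1$, whose Fourier transform $\hat J$ is non-negative and supported in $[-1,1]$. Write $J_T(t)=TJ(Tt)$.

\subsection{Number fields and real characters}\label{fields}
Suppose that Theorem \ref{main} fails for some $A$ and $k$. Then for each $j$ there are $F_j$ and $V_j$ that satisfy its hypotheses, and satisfy (\ref{hyp}) with $Y_j=jV_j$. We attach the subscript $j$ to the quantities of \S\ref{outline}, and let $\mu_j$ be the counting measure of the ordinates of $F_j$. Limits are now ordinary ones, and we pass freely to subsequences.

\subsubsection{The limit of the zeros}
We show that there are real numbers $\lambda_j$, and a signed measure $\mu_\infty$ with locally finite support, such that
\begin{equation}\label{limit}
\mu_j(g)-\lambda_j\int g\longrightarrow\mu_\infty(g)\qquad(g\in C_c^1(\R)).
\end{equation}

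Fix $\tau\in\R$, and a non-negative $w\in C_c^\infty$ equal to $1$ on $[\tau-1,\tau+1]$. Take $B\ge1$ from Theorem \ref{L1} and $R$ from Theorem \ref{combs}, and put $Z_j=\sqrt j\,V_j$. For large $j$, Theorem \ref{combs} applies with $L=Z_j/R$ to the measure having a mass $w(\gamma)$ at $Z_j(\gamma-\tau)$ for each ordinate $\gamma$. On undoing the change of scale we obtain signed sums $\sigma_j$ of at most $R$ combs with
\[
\mu_j(g)-\sigma_j(g)\ll\frac{N_j}{Z_j}\|g'\|_\infty\longrightarrow0
\]
for all $g\in C^1$ supported in $(\tau-1/R,\tau+1/R)$.

If a comb has spacing $d\to0$, $d>0$, then its value at $g$ is $d^{-1}\int g+o(1)$. This follows from Euler's summation formula and the Riemann--Lebesgue lemma. Along a subsequence each of the other combs converges to a comb or to $0$. This proves (\ref{limit}) for $g$ supported near $\tau$.

Cover $\R$ by a locally finite family of such open intervals, and take a diagonal subsequence. Where two intervals overlap, test against a $g$ with $\int g=1$ that vanishes at the finitely many limiting atoms. This shows that their sequences $\lambda_j$ differ by $o(1)$. One sequence therefore serves for all of the intervals, and a partition of unity gives (\ref{limit}).

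\subsubsection{The limit of the primes}
To pass to the limit in (\ref{weil}) we need a bound for $G_j$ that is independent of $N_j$. Take
\[
g(\tau)=|\tau|^3w(\tau)-w_1(\tau),
\]
where $w,w_1\in C_c^\infty$ are real and even, $w=1$ near $0$, and $g$ is orthogonal to $1$, $\omega_0$ and $\omega_1$. Such a $w_1$ exists because $|\tau|^3w(\tau)$ is a limit of smooth even functions, and every subspace of $\R^3$ is closed.

The fourth derivative of $g$ is a point mass $12$ at the origin plus a function in $C_c^\infty$. Hence $t^4h(t)-6/\pi$ is a Schwartz function. It follows that $\kappa=h-2h'$ is positive, decreasing and of order $t^{-4}$ beyond some point $t_0$. Since $\int g=0$, (\ref{limit}) and (\ref{weil}) give $\int_0^\infty\kappa\,G_j\ll1$. By (\ref{std}) the range $t>Y_j$ contributes $O(N_j/Y_j)$. By (\ref{Pbound}) and (\ref{GP}), the $G_j$ are uniformly bounded on $[0,t_0]$. Lemma \ref{onesided}, with the weight $\kappa(\max(t,t_0))$, now gives
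\begin{equation}\label{tempered}
\int_0^\infty\frac{|G_j(t)|}{(1+t)^4}\,dt+\int_0^{Y_j}\frac{|P_j(t)|}{(1+t)^4}\,dt\ll1 .
\end{equation}

By (\ref{Pbound}), each $\Lambda_{F_j}(m)$ is bounded in $j$. We may assume that each converges and that $\delta$ is constant. Then $G_j\to G_\infty$ and $P_j\to P_\infty$ locally uniformly. The limits satisfy (\ref{Pbound}), (\ref{GP}) and (\ref{tempered}) on all of $[0,\infty)$. By (\ref{tempered}), $G_j\to G_\infty$ also as tempered distributions.

It follows from (\ref{weil}) and (\ref{limit}) that $\int g\,(\Omega_j-\lambda_j)$ converges for every $g\in C_c^\infty$. The functions $\omega_0$ and $\omega_1$ are strictly increasing for $\tau>0$. Take $g(\tau)=w(\tau-2)-w(\tau)$, where $w\ge0$ is a non-zero bump on $[0,1]$. We see that the exponents $n_0$ and $n_1$ are bounded in $j$, and we may assume that they are constant. Then $(\log Q_j)/2\pi-\lambda_j$ converges.

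Thus (\ref{weil}) holds for all $g\in C_c^\infty$ with $\mu_\infty(g)$ on the left, with $G_\infty$ in place of $G$, and with some real constant in place of $\log Q$. In particular $\mu_\infty$ is a tempered distribution.

\subsubsection{Applying Littlewood's argument}
Let $X(t)$ be the tempered distribution $\int e^{i\tau t}(\frac12+i\tau)^{-1}\,d\mu_\infty(\tau)$. It is real, since $\mu_\infty$ is even. Put $E=G_\infty'+\frac12G_\infty$. By Gauss's integral for $\Gamma'/\Gamma$, the limiting form of (\ref{weil}) says that, away from $t=0$,
\begin{equation}\label{ode}
X'(t)+\tfrac12X(t)=E(t)+E(-t)+\delta e^{-|t|/2}-\frac{n_0e^{-|t|/2}+n_1e^{-3|t|/2}}{1-e^{-2|t|}} .
\end{equation}
On $(-\log2,0)$ the right side is smooth and equals $-(n_0+n_1)/(2|t|)+O(1)$. So $X$ is a smooth function there, and
\begin{equation}\label{dip}
X(t)\to-\infty\qquad(t\to0^-).
\end{equation}
On $(0,\infty)$, (\ref{ode}) shows that $X-G_\infty$ is a smooth function, which is $O(te^{-t/2})$ for $t\ge1$.

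Fix $T\ge1$. As $\mu_\infty$ has locally finite support, $f=X*J_T$ is a trigonometric polynomial. By the previous paragraph and (\ref{GP}),
\begin{equation}\label{smooth}
f(t)=(P_\infty*J_T)(t)-(\T P_\infty*J_T)(t)+o(1)\qquad(t\to\infty).
\end{equation}
We show that the middle term tends to $0$. Suppose that $\int_t^{t+1}|P_\infty|\ll t^\alpha$ for $t\ge1$; by (\ref{tempered}) this holds with $\alpha=4$. Then $\T P_\infty(t)\ll t^{\alpha-1}$. Now $f$ is bounded, $P_\infty+A_1\ge0$, and $J_T$ is non-negative and bounded below near $0$. Hence (\ref{smooth}) allows us to replace $\alpha$ by $\max(\alpha-1,0)$. After four steps $\alpha=0$, and so $\T P_\infty(t)\to0$.

Therefore $\liminf_{t\to\infty}f(t)\ge-A_1$. By Dirichlet's theorem a trigonometric polynomial returns arbitrarily close to each of its values at arbitrarily large $t$. Hence $X*J_T\ge-A_1$ on all of $\R$. Letting $T\to\infty$ gives $X\ge-A_1$ as a distribution. This contradicts (\ref{dip}), and proves Theorem \ref{main}.

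\subsubsection{Using the central value}
To prove Corollary \ref{central}, we may suppose that (\ref{hyp}) holds with $A=0$ and $Y=N^{1+\varepsilon}$. Put $y=1/N$. Using (\ref{Pbound}) for $t\le Y$, and the GRH bound $P(t)\ll Nt^2$ for $t>Y$, we find that
\[
\log L(\tfrac12+y,\chi)=-(\tfrac12+y)\int_{\log2}^\infty P(t)e^{-yt}\,\frac{dt}t\le c\log N+O_\varepsilon(1)
\]
for an absolute $c\ge1$. If at least $k$ ordinates have $|\gamma|<1/V$, then the Hadamard product gives
\[
\frac{L(\frac12+y,\chi)}{L(\frac12,\chi)}\asymp\prod_{\gamma>0}\Big(1+\frac{y^2}{\gamma^2}\Big)\ge\Big(\frac VN\Big)^k .
\]
Take $k=\lceil c/\varepsilon\rceil$, and let $V$ be a large multiple, depending on $\varepsilon$, of $N^{1+\varepsilon}\max\{1,L(\frac12,\chi)^{-1}\}^\varepsilon$. The two displays are then incompatible. So fewer than $k$ ordinates have $|\gamma|<1/V$, and Theorem \ref{main} completes the proof.

\subsection{Races modulo $q$}\label{races}
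In a race the zeros carry weights that need not be integers, so Theorem \ref{combs} is not available. Instead we use a bound in $L^1$ to show that few ordinates generate nearly all the others. Implied constants are now absolute and effective.

Let $\chi^*$ be the primitive character inducing $\chi$, and put $c_\chi=1-\overline\chi(a)$. Then $c_{\chi_0}=0$, $\sum_\chi c_\chi=\varphi(q)$ and $\Re c_\chi=\frac12|c_\chi|^2$. Consider the real function
\[
X(t)=\sum_{\chi\bmod q}c_\chi\sum_{L(\rho,\chi^*)=0}\frac{e^{i\gamma t}}\rho .
\]
The zero count in (\ref{std}) gives $\int_v^{v+1}|X|^2\ll(\varphi(q)\log q)^2$, uniformly in $v$.

For $\chi\ne\chi_0$ and $x\ge2$, the explicit formula \cite[Ch.~12]{MV} and GRH give $\psi(x,\chi^*)=-\sum x^\rho/\rho+O(\log qx)$ and $\int_2^x\psi(u,\chi^*)\,du\ll x^{3/2}\log q$. Hence, by partial summation,
\[
\pi(x,\chi)=-\frac1{\log x}\sum_\rho\frac{x^\rho}\rho-\tfrac12\pi(\sqrt x,\chi^2)+O\Big(\frac{\sqrt x\log q}{\log^2x}\Big).
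\]
There are $r(q)$ characters with $\chi^2=\chi_0$, and $\pi(\sqrt x,\chi^2)\ll x^{1/4}\log qx$ for the others. Therefore
\begin{equation}\label{large}
X(t)=-te^{-t/2}\varphi(q)\{\pi(e^t;q,1)-\pi(e^t;q,a)\}+O(r(q))\qquad(t\ge q^2).
\end{equation}

Next let $1<y<2$ and $\chi(-1)=(-1)^l$, with $l\in\{0,1\}$. The explicit formula for the empty sum $\sum_{m\le y}\Lambda(m)\overline{\chi^*}(m)/m$ reads
\[
\sum_\rho\frac{y^{-\rho}}\rho=\frac{L'}L(1,\overline{\chi^*})-\sum_{m\ge0}\frac{y^{-2m-l-1}}{2m+l+1} .
\]
On GRH, $L'/L(1,\overline{\chi^*})=-\sum_{m\le q}\Lambda(m)\overline{\chi^*}(m)/m+O(1)$. Let $m$ be a power of $p$, and let $q'$ be the largest divisor of $q$ prime to $p$. Then $\sum_\chi c_\chi\overline{\chi^*}(m)$ has modulus at most $\varphi(q')$, and vanishes unless $m\equiv1$ or $am\equiv1\pmod{q'}$. Thus at most two values of $m\le q$ prime to $q$ contribute, while $\varphi(q')\le\varphi(q)/(p-1)$ if $p\mid q$. It follows that $\sum_\chi c_\chi L'/L(1,\overline{\chi^*})\ll\varphi(q)$, and so
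\begin{equation}\label{small}
X(-u)=-\tfrac12\varphi(q)\log(1/u)+O(\varphi(q))\qquad(0<u<\log2).
\end{equation}

\subsubsection{Choosing $T$}
Suppose that $\pi(x;q,1)\le\pi(x;q,a)$ for all $x\le e^Y$. For $T\ge1$ put
\[
f(t)=(X*J_T)(t)=\sum_zb_ze^{i\gamma t},\qquad b_z=\frac{c_\chi\hat J(\gamma/T)}\rho,
\]
where $z=(\chi,\gamma)$ runs over the zeros with $|\gamma|\le T$. By (\ref{large}) and the mean square bound for $X$, there is an absolute $A_2>0$ such that
\begin{equation}\label{floor}
f(t)\ge-A_2r(q)\qquad(2q^2\le t\le Y/2).
\end{equation}
By (\ref{small}) there is an absolute $u_0\in(0,\frac15)$ such that $X\le-(2A_2+10)\varphi(q)$ on $[-3u_0,-u_0]$. The rest of the line contributes $O(T^{-1}\varphi(q)\log q)$ to $f(-2u_0)$. We take $T$ to be a large absolute multiple of $\log q$, so that
\begin{equation}\label{low}
f(-2u_0)\le-(A_2+4)\varphi(q).
\end{equation}

The number of terms in $f$ is at most some $M\ge\varphi(q)$ with $M\asymp\varphi(q)\log^2q$, and each has $|b_z|\le4$. The mean of $f$ on $[0,U]$ is $O(\nu+M/(\eta U))$. Together with (\ref{floor}), this gives
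\begin{equation}\label{fL1}
\frac1U\int_0^U|f|\le B\qquad(q^4/\eta\le U\le Y/2),
\end{equation}
for some $B\asymp r(q)+\nu$.

\subsubsection{Choosing generators}
The following is Chang's lemma \cite{Chang}, with exact relations replaced by approximate ones. The proof is the usual one by Riesz products.

\begin{lem}\label{chang}
Let $f:[0,U]\to[-W,W]$ satisfy $\int_0^U|f|\le BU$. Let $0<\beta\le W$, and let $d$ be an integer greater than $8(B/\beta)^2\log(8W/\beta)$. Let $\mathcal S$ be a finite set of real $\gamma$ with $|\int_0^Uf(t)e^{-i\gamma t}\,dt|\ge\beta U$. Then $\mathcal S$ has a subset of fewer than $d$ elements such that every $\gamma\in\mathcal S$ lies within $3^{d+1}/U$ of a combination of them with coefficients $0,\pm1$.
\end{lem}
\begin{proof}
Call a subset independent if all of its non-trivial combinations of this kind have modulus at least $3^{d+1}/U$. A maximal independent subset will serve, provided that no independent subset has $d$ elements.

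Suppose that $\gamma_1,\dots,\gamma_d$ are independent. Choose phases so that $p(t)=\sum_l\cos(\gamma_lt+\vartheta_l)$ satisfies $\int_0^Ufp\ge d\beta U$. For $|y|\le1$ we have $e^{sy}\le\cosh s+y\sinh s$. On multiplying $d$ such inequalities and expanding, we find that
\[
\frac1U\int_0^Ue^{sp(t)}\,dt\le(\cosh s)^d\Big(1+3^d\cdot\frac2{3^{d+1}}\Big)\le2e^{ds^2/2}.
\]
Taking $s=\pm\beta/(2B)$ shows that $|p|>d\beta/(2B)$ on a set of measure at most $4U\exp(-d\beta^2/(8B^2))$. Hence $d\beta\le\frac12d\beta+4Wd\exp(-d\beta^2/(8B^2))$, contrary to the choice of $d$.
\end{proof}

Before applying the lemma we must allow for cancellation between zeros that are very close together. Give $z$ the weight $|b_z|$, and put $\epsilon=\varphi(q)/(5M)\asymp(\log q)^{-2}$. Call $z$ \emph{light} if $|b_z|<\epsilon$, and \emph{heavy} otherwise. Since $\Re c_\chi=\frac12|c_\chi|^2$ and $|b_z|\le2|c_\chi|$, we have
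\begin{equation}\label{angle}
\Re\Big(b_z\frac\rho{|\rho|}\Big)\ge0\ \text{ for all }z,\qquad \Re\Big(b_z\frac\rho{|\rho|}\Big)\ge\frac\epsilon4|b_z|\ \text{ for heavy }z .
\end{equation}

Discard the light zeros, and every zero lying in an interval where the light zeros carry more than half of the weight. A finite family of intervals has a subfamily with the same union that covers no point more than twice. The discarded weight is therefore at most $5\epsilon M=\varphi(q)$.

Let $n$ be the least integer with $(1+\epsilon/16)^n>4M/\epsilon$, so that $n\ll\log^3q$. Let $D$ be a large absolute power of $q$. Put $U_l=D^{2l}U_0$ for $0\le l\le n$, where $U_0\ge q^4/\eta$ is chosen below, and take $Y=2U_n$.

Let $\gamma_0$ be the ordinate of a retained zero, and let $w_l$ be the weight of the zeros with $|\gamma-\gamma_0|\le1/(DU_l)$. Since $\epsilon\le w_n\le w_0\le4M$, there is an $l\ge1$ with $w_{l-1}\le(1+\epsilon/16)w_l$. The mean of $e^{i(\gamma-\gamma_0)t}$ on $[0,U_l]$ is $1+O(1/D)$ for the zeros counted by $w_l$, and is $O(1/D)$ for those not counted by $w_{l-1}$. Also $\rho/|\rho|$ varies by $O(1/D)$ over the former. So (\ref{angle}) gives
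\[
\Big|\frac1{U_l}\int_0^{U_l}f(t)e^{-i\gamma_0t}\,dt\Big|\ge\frac\epsilon8w_l-\frac\epsilon{16}w_l-O\Big(\frac MD\Big)\ge\frac{\epsilon^2}{32}.
\]
By (\ref{fL1}) we may apply Lemma \ref{chang} for each $l$, with $W=4M$, $\beta=\epsilon^2/32$ and $d\ll B^2\log^9q$. We obtain fewer than $dn$ generators in all. Every retained ordinate lies within $3^{d+1}/U_0$ of a signed sum of fewer than $d$ of them.

\subsubsection{Choosing the other parameters}
Put $Z=\lceil16\pi dM\rceil$. By Dirichlet's theorem there is a $t_1$ with $3q^2\le t_1\le3q^2Z^{dn}$ such that $t_1\gamma/2\pi$ lies within $1/Z$ of an integer for every generator $\gamma$. Neither $d$ nor $n$ depends on $U_0$, so we may take
\[
U_0=q^4/\eta+8M\cdot3^{d+1}\cdot3q^2Z^{dn}.
\]
Then $|e^{i\gamma t_1}-1|\le1/(4M)$ for every retained ordinate. By (\ref{low}),
\[
f(t_1-2u_0)\le f(-2u_0)+1+2\varphi(q)<-A_2\varphi(q)\le-A_2r(q),
\]
which contradicts (\ref{floor}). Hence $\pi(x;q,1)>\pi(x;q,a)$ for some $x\le e^Y$. Since $B\ll q\log q$, we have $\log Z\ll\log q$, and therefore
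\[
\log Y\ll dn\log q+\log(1/\eta)\ll(r(q)+\nu)^2(\log q)^{13}+\log(1/\eta).
\]
This proves Theorem \ref{race}.

\end{document}
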